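\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\acal}{\mathcal A}
\newcommand{\bcal}{\mathcal B}
\newcommand{\kcal}{\mathcal K}
\newcommand{\ocal}{\mathcal O}
\newcommand{\pcal}{\mathcal P}
\newcommand{\qcal}{\mathcal Q}
\newcommand{\rcal}{\mathcal R}
\newcommand{\vcal}{\mathcal V}
\newcommand{\reals}{\mathbb R}
\newcommand{\oo}{\omega_1}
\newcommand{\tle}{\mathrel{\triangleleft}}
\newcommand{\w}{\operatorname{w}}
\newcommand{\nw}{\operatorname{nw}}
\newcommand{\RR}{\operatorname{R}}
\newcommand{\s}{\operatorname{s}}
\newcommand{\OCA}{\mathrm{OCA}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\MA}{\mathrm{MA}_{\omega_1}}

\title{What makes a space satisfy the Open Coloring Axiom?}
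\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Todor\v{c}evi\'c conjectured that the Open Coloring Axiom can hold for all
regular spaces without uncountable discrete subspaces.
In sections \ref{sc:cover} and \ref{sc:cont} we prove the conjecture for
all cozero graphs, and in particular for all continuous colorings.
This follows from a structure theorem: under $\MA+\OCA$, given a continuous
real function on the pairs of a Hausdorff space $X$ of countable spread,
$X$ splits into two pieces on which the function is continuous in a second
countable topology. One piece suffices if $X$ has no uncountable weakly
separated subspace.
In section \ref{sc:weight} we show that under $\PFA$ the conjecture holds
for arbitrary open graphs if $\oo$ colors are allowed. We also prove
Fremlin's conjecture on perfectly normal compacta with ``weight at most
$\oo$'' in place of ``metrizable'', and Gruenhage's basis conjecture for
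first countable spaces of size greater than $\oo$.
Section \ref{sc:example} contains limiting examples.
\end{abstract}

\maketitle

\section{Introduction}

A space is \emph{weakly separated} if its points have neighbourhoods $U_x$
such that $x\in U_y$ and $y\in U_x$ hold together only when $x=y$.
The supremum of the sizes of the weakly separated subspaces of $X$ is
denoted by $\RR(X)$. Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSS} studied
how far such subspaces account for large weight and large net weight, and
they gave several counterexamples. In the other direction they used the Open
Coloring Axiom to show that, for certain refinements $Y$ of subspaces of the
irrationals, $\RR(Y)=\omega$ makes $Y$ a countable union of second countable
subspaces. Gruenhage's theorem on cometrizable spaces \cite{G} is a result
of the same kind.

Both results concern spaces that come with a closely related separable
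metric topology. What can be said when there is no such topology? For a
space $X$ let $\OCA(X)$ be the following statement:
\begin{quote}
\emph{Every open graph on $X$ either has an uncountable complete subset or
is countably chromatic.}
\end{quote}
The Open Coloring Axiom, $\OCA$, asserts this for all separable metric
spaces. By Sierpi\'nski's coloring, $\OCA(X)$ fails for a discrete space of
size $\oo$. Todor\v{c}evi\'c \cite{To} conjectured in 1989 that consistently
this is the only obstruction, that is, that the next problem has a positive
answer.

\begin{problem}\label{pr:main}
Is it consistent that $\OCA(X)$ holds for every regular space $X$ of
countable spread?
\end{problem}

The closest earlier work that we know of is by Corona-Garc\'{\i}a,
Ongay-Valverde and Ramos-Garc\'{\i}a \cite{COR}. They deduce $\OCA(X)$ from
$\PFA$ when $X$ is regular and $X^2$ has countable spread. They also treat
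hereditarily Lindel\"of strong Choquet spaces and spaces resembling the
Sorgenfrey line. Each of these results restricts the space.

Our main result, theorem \ref{tm:main}, needs nothing beyond countable
spread. It says that under $\MA+\OCA$ the dichotomy holds for every
\emph{cozero} graph on every Hausdorff space of countable spread. On a
metric space all open graphs are cozero, so this is an extension of $\OCA$.
It also shows that the homogeneous set theorem for continuous colorings,
which goes back to Abraham, Rubin and Shelah \cite{ARS} for second countable
spaces, holds in all subspaces of $X$ exactly when $X$ has countable spread.
The spaces covered may be far from metrizable: they include the L-space of
Moore \cite{M}. The assumption $\MA+\OCA$ follows from $\PFA$, and its
consistency needs no large cardinals \cite{To}.

The result comes from a description of the continuous functions of two
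variables on these spaces (theorem \ref{tm:structure}). If $\RR(X)=\omega$,
then off the diagonal each such function is continuous in some second
countable topology. If $X$ merely has countable spread, the same is true
after $X$ is cut into two pieces. So for jointly continuous functions weak
separation is the only obstacle to a countable description. Theorem
\ref{tm:nw} draws a conclusion about net weight.

We do not settle problem \ref{pr:main} for open graphs that are not cozero.
For arbitrary open graphs we prove the dichotomy with $\oo$ colors in place
of $\omega$ (theorem \ref{tm:aleph1}). The same method applies to two
conjectures about large weight, surveyed in \cite{GM}. Fremlin's conjecture
is that consistently every perfectly normal compactum has an at most
two-to-one map onto a metric space. Gruenhage's conjecture is that
consistently every uncountable first countable regular space has an
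uncountable subspace that is discrete, or embeds into $\reals$, or embeds
into the Sorgenfrey line. Theorems \ref{tm:fremlin} and \ref{tm:basis} show
that both statements hold one cardinal higher.

All spaces are Hausdorff unless we say otherwise, and neighbourhoods need
not be open. We write $\s(X)=\omega$ if $X$ has countable spread, that is,
no uncountable discrete subspace. Put
$X^{(2)}=\{(x,y)\in X^2:x\ne y\}$. A \emph{graph} on $X$ is a symmetric set
$G\subset X^{(2)}$. It is \emph{open} or \emph{cozero} if it is so as a
subset of the space $X^{(2)}$.

\section{Conditions ensuring a countable cover by rectangles}
\label{sc:cover}

A \emph{rectangle} is a product $A\times B$ of arbitrary sets. We use $\OCA$
in the following familiar form.

\begin{lemma}[$\OCA$]\label{lm:oca}
Let $\rho$ be an irreflexive relation on a set $Z$ which is a countable
union of rectangles. Then the graph $\rho\cup\rho^{-1}$ has an uncountable
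complete subset or is countably chromatic.
\end{lemma}

\begin{proof}
Write $\rho=\bigcup_n A_n\times B_n$, so $A_n\cap B_n=\emptyset$. Let
$h:Z\to 2^{\omega\times 2}$ record membership in the sets $A_n$ and $B_n$.
The rectangles $h[A_n]\times h[B_n]$ and their inverses form an open graph
on $h[Z]$ whose preimage is $\rho\cup\rho^{-1}$. Both alternatives of
$\OCA$ lift from $h[Z]$ to $Z$.
\end{proof}

\begin{definition}
Let $\acal$ be a family of subsets of $Z$. A set $F\subset Z$ is
\emph{$\acal$-closed} if $Z\setminus F$ is a union of members of $\acal$.
A \emph{real order} on $Z$ is a strict linear order induced by an injection
$r:Z\to\reals$. For a real order $\tle$ and $z\in Z$ put
$z^{\tle}=\{z\}\cup\{y\in Z:z\tle y\}$.
\end{definition}

The next lemma adapts the argument used for cometrizable spaces by
Gruenhage \cite{G} and Todor\v{c}evi\'c \cite{To}. The members of $\acal$
are not assumed to be open.

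\begin{lemma}[$\OCA$]\label{lm:closed}
Let $Z$ be an uncountable space with $\s(Z)=\omega$, let $\prec$ be a real
order on $Z$, and let $\acal$ be a countable family of subsets of $Z$. Then
there are an uncountable $Y\subset Z$, an order
${\tle}\in\{\prec,\succ\}$ and a countable family $\bcal$ of subsets of $Y$
with the following property. Whenever $y\in Y$ and $F$ is an $\acal$-closed
neighbourhood of $y$ in $Z$, there is $B\in\bcal$ such that
\[
y\in B\quad\text{and}\quad B\cap y^{\tle}\subset F.
\]
If $\RR(Z)=\omega$, then $\tle$ can be taken to be $\prec$.
\end{lemma}

\begin{proof}
For $Y\subset Z$ let $P(Y)$ be the set of pairs $(y,F)$ where $y\in Y$ and
$F$ is an $\acal$-closed neighbourhood of $y$ in $Z$. For
${\tle}\in\{\prec,\succ\}$ let $G(Y,\tle)$ be the graph on $P(Y)$ generated
by the relation
\[
(y,F)\mathrel{\rho}(y',F')\iff y\tle y'\text{ and }y'\notin F.
\]
The first condition is witnessed by a rational number, and the second by a
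member of $\acal$ which contains $y'$ and misses $F$. So $\rho$ is a
countable union of rectangles and lemma \ref{lm:oca} applies.

If $Y$ is uncountable and $G(Y,\tle)$ is countably chromatic, then the
projections of the color classes to $Y$ form the required family $\bcal$.
If instead there is an uncountable complete set, we get an uncountable
$Y'\subset Y$ and neighbourhoods $F_y$ such that $y'\notin F_y$ whenever
$y\tle y'$ are in $Y'$. In particular $Y'$ is weakly separated.

Try $G(Z,\prec)$ first. This succeeds if $\RR(Z)=\omega$. If it fails, take
$Y'$ and the sets $F_y$ as above and try $G(Y',\succ)$. A second failure
would give an uncountable $Y''\subset Y'$ and neighbourhoods $F'_y$ with
$F_y\cap F'_y\cap Y''=\{y\}$ for all $y\in Y''$, contrary to
$\s(Z)=\omega$.
\end{proof}

We have to deal with neighbourhoods that are not $\acal$-closed themselves.
It will be enough that the points outside them are kept away by
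$\acal$-closed neighbourhoods.

\begin{lemma}[$\OCA$]\label{lm:mono}
Let $Z$, $\prec$ and $\acal$ be as in lemma \ref{lm:closed}. Suppose that
for each $z\in Z$ we have $z\in W_z\subset C_z\subset Z$, where $W_z$ is
open, and that every point of $Z\setminus C_z$ has an $\acal$-closed
neighbourhood whose intersection with $W_z$ is finite. Then there are an
uncountable $Y\subset Z$ and ${\tle}\in\{\prec,\succ\}$ such that
\[
(Y\cap z^{\tle})\setminus C_z\quad\text{is countable for each }z\in Y.
\]
If $\RR(Z)=\omega$, then $\tle$ can be taken to be $\prec$.
\end{lemma}

\begin{proof}
Let $r$ induce $\prec$, and let $Y_1$, $\tle_1$ and $\bcal$ be given by
lemma \ref{lm:closed}. Let $\acal_1$ consist of the sets $B\cap r^{-1}(J)$,
where $B\in\bcal$ and $J$ is an open interval with rational endpoints. For
$z\in Y_1$ put
\[
F_z=Y_1\setminus\bigcup\{A\in\acal_1:A\cap W_z=\emptyset\}.
\]
This is an $\acal_1$-closed neighbourhood of $z$ in $Y_1$.

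We show that $F_z\setminus C_z$ is countable. Let $y\in F_z\setminus C_z$.
By the hypothesis and the choice of $\bcal$ there is $B\in\bcal$ containing
$y$ such that $B\cap y^{\tle_1}\cap W_z$ is finite. This finite set does not
contain $y$, so a rational interval around $r(y)$ excludes it. Hence there
is $A_y\in\acal_1$ with
\[
y\in A_y\quad\text{and}\quad A_y\cap y^{\tle_1}\cap W_z=\emptyset.
\]
Suppose that $y\tle_1y'$ are both in $F_z\setminus C_z$ and $A_y=A_{y'}$.
Shrinking the interval around $r(y')$ we get $A\in\acal_1$ with
$y'\in A\subset A_y\cap y^{\tle_1}$. Then $A\cap W_z=\emptyset$, contrary to
$y'\in F_z$. So $y\mapsto A_y$ is one-to-one, and $F_z\setminus C_z$ is
countable.

Now apply lemma \ref{lm:closed} again, to $Y_1$ and $\acal_1$, to get $Y_2$,
$\tle$ and $\bcal_2$. For each $z\in Y_2$ there is $B_z\in\bcal_2$ with
$z\in B_z$ and $B_z\cap z^{\tle}\subset F_z$. Let $Y\subset Y_2$ be an
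uncountable set on which $B_z$ is constant. Then $Y\cap z^{\tle}\subset F_z$
for all $z\in Y$, as required.
\end{proof}

\begin{definition}\label{df:tame}
Let $\kcal$ be a family of pairs $(W,C)$ with $W\subset C\subset X$ and $W$
open in $X$. We call $\kcal$ \emph{tame} if for all $Z\subset X$ and
$\kcal'\subset\kcal$ of size at most $\oo$ there is a countable family
$\acal$ of subsets of $Z$ such that the following holds. For each
$(W,C)\in\kcal'$, every point of $Z\setminus C$ has an $\acal$-closed
neighbourhood in $Z$ whose intersection with $W$ is finite.

For $p=((W,C),(W',C'))\in\kcal^2$ we write
\[
p^\circ=W\times W'\quad\text{and}\quad p^+=C\times C'.
\]
\end{definition}

Clearly the union of two tame families is tame. The square of a space of
countable spread can be far from Lindel\"of, but the next theorem gives a
substitute for that property.

\begin{theorem}[$\OCA$]\label{tm:cover}
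Assume that $\s(X)=\omega$, that $\kcal$ is tame, and that
$\pcal_n\subset\kcal^2$ for $n<\omega$. Then there are countable sets
$\qcal_n\subset\pcal_n$, a countable $E\subset X$ and a partition
$X\setminus E=X_0\cup X_1$ such that for all $n<\omega$ and $i<2$
\[
X_i^{(2)}\cap\bigcup\{p^\circ:p\in\pcal_n\}\subset
\bigcup\{p^+:p\in\qcal_n\}.
\]
If $\RR(X)=\omega$, then we can have $X_1=\emptyset$.
\end{theorem}

\begin{proof}
Given a countable $E\subset X$ and a sequence $\vec\qcal$ of countable sets
$\qcal_n\subset\pcal_n$, define a graph $H(\vec\qcal,E)$ on $X\setminus E$
as follows. Distinct points $x,y$ are joined if for some $n$ one of $(x,y)$
and $(y,x)$ belongs to
\[
\bigcup\{p^\circ:p\in\pcal_n\}\setminus\bigcup\{p^+:p\in\qcal_n\}.
\]
We have to show that one of these graphs is bipartite. Suppose not, so that
each of them contains an odd cycle.

By recursion on $\xi<\oo$ choose an odd cycle in $H(\vec\qcal^\xi,E^\xi)$.
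For each of its edges choose an orientation, a number $n$ and a
$p\in\pcal_n$ witnessing that it is an edge. Here $E^\xi$ is the set of
vertices of the earlier cycles, and $\qcal_n^\xi$ is the set of those $p$
that were chosen at earlier stages together with the number $n$. The cycles
are pairwise disjoint.

There is an uncountable $I\subset\oo$ on which the length $k$ of the cycle,
the orientations of its edges and the numbers attached to them do not
depend on $\xi$. For $\xi\in I$ let $x_\xi^0,\dots,x_\xi^{k-1}$ be the
cycle. Each of the two edges at $x_\xi^i$ supplies a pair $(W,C)\in\kcal$
with $x_\xi^i\in W$, namely the appropriate coordinate of its witness $p$.
Let $W_\xi^i$ be the intersection of these two sets $W$, and let $C_\xi^i$
be the intersection of the two sets $C$.

Fix a real order $\prec$ on $I$, and for each $i<k$ transfer it to
$\{x_\xi^i:\xi\in I\}$. A point outside $C_\xi^i$ is outside one of the two
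sets $C$. So by tameness the traces of $W_\xi^i$ and $C_\xi^i$ on this
subspace, or on any uncountable part of it, satisfy the hypothesis of lemma
\ref{lm:mono}. Apply that lemma $k$ times, shrinking $I$ each time. We get
orders ${\tle_i}\in\{\prec,\succ\}$ such that the set
\[
\{\eta\in I:\xi\tle_i\eta\text{ and }x_\eta^i\notin C_\xi^i\}
\]
is countable for all $\xi\in I$ and $i<k$. After thinning out $I$ once more
we have
\begin{equation}\tag{$*$}
x_\eta^i\in C_\xi^i\quad\text{whenever $\xi<\eta$ are in $I$ and
$\xi\tle_i\eta$.}
\end{equation}

Since $k$ is odd, there are adjacent positions $a,b$ of the cycle with
${\tle_a}={\tle_b}$. Say that this edge is oriented from $a$ to $b$, that it
carries the number $n$, and that its witness at stage $\xi$ is $p_\xi$. A
real order has no decreasing $\oo$-sequence, so there are $\xi<\eta$ in $I$
with $\xi\tle_a\eta$. By $(*)$,
\[
(x_\eta^a,x_\eta^b)\in C_\xi^a\times C_\xi^b\subset p_\xi^+.
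\]
But $p_\xi\in\qcal_n^\eta$, so this contradicts the choice made at stage
$\eta$.

If $\RR(X)=\omega$, we have to show that one of the graphs has no edges.
Otherwise run the same argument with single edges in place of odd cycles.
By the last sentence of lemma \ref{lm:mono} both endpoints can be given the
order $\prec$, and we reach the same contradiction.
\end{proof}

\section{Continuous colorings}\label{sc:cont}

We now show that a continuous function produces a tame family. This is the
only place where Martin's Axiom is used. We need the standard fact that
under $\MA$ every ccc poset of size $\oo$ is $\sigma$-centered (see
\cite{Fr}). It follows that in a ccc space any family of at most $\oo$
nonempty open sets is a countable union of families of pairwise
intersecting sets.

\begin{definition}
Let $f:X^{(2)}\to\reals$ be continuous and let $q$ be rational. If $U$ and
$V$ are disjoint open sets and $f>q$ on $U\times V$, put
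\begin{align*}
\widehat U&=\{a\in X:f(a,b)\ge q\text{ for all }b\in V\setminus\{a\}\},\\
\widehat V&=\{b\in X:f(a,b)\ge q\text{ for all }
a\in\widehat U\setminus\{b\}\}.
\end{align*}
Let $\pcal(f,q)$ be the set of all $((U,\widehat U),(V,\widehat V))$
obtained in this way. Let $\kcal(f)$ be the set of all pairs
$(U,\widehat U)$ and $(V,\widehat V)$ that occur, for any rational $q$.
\end{definition}

Note that $U\subset\widehat U$ and $V\subset\widehat V$. The sets $p^\circ$
with $p\in\pcal(f,q)$ cover $\{f>q\}$, and $f\ge q$ on $p^+\cap X^{(2)}$ for
each such $p$.

\begin{lemma}[$\MA$]\label{lm:tame}
If $X$ is ccc and $f:X^{(2)}\to\reals$ is continuous, then $\kcal(f)$ is
tame.
\end{lemma}

\begin{proof}
Fix $Z\subset X$ and $\kcal'\subset\kcal(f)$ of size at most $\oo$. For an
open $B\subset X$ and a rational $t$ put
\begin{align*}
F(B,t)&=\{z\in Z:f(z,b)\le t\text{ for all }b\in B\setminus\{z\}\},\\
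F^*(B,t)&=\{z\in Z:f(b,z)\le t\text{ for all }b\in B\setminus\{z\}\}.
\end{align*}

\begin{claim}
For any family $\vcal$ of at most $\oo$ open sets there is a countable
$\acal$ such that $F(B,t)$ and $F^*(B,t)$ are $\acal$-closed for all
$B\in\vcal$ and all rational $t$.
\end{claim}

\begin{proof}[Proof of the claim]
By symmetry it is enough to treat the sets $F(B,t)$. For $z\in Z$ the set
$O(z,t)=\{b\ne z:f(z,b)>t\}$ is open, and $z\notin F(B,t)$ if and only if
$O(z,t)\cap B\ne\emptyset$. Write the family of all nonempty sets
$O(z,t)\cap B$, where $z\in Z$, $B\in\vcal$ and $t$ is rational, as
$\bigcup_{m<\omega}\ocal_m$ so that any two members of the same $\ocal_m$
meet. Let $\acal$ consist of the sets
\[
A(m,t)=\{z\in Z:O(z,t)\cap B'\in\ocal_m\text{ for some }B'\in\vcal\}.
\]
If $z\in Z\setminus F(B,t)$, choose $m$ with $O(z,t)\cap B\in\ocal_m$. Then
$z\in A(m,t)$. For any $z'\in A(m,t)$ the set $O(z',t)$ includes a member of
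$\ocal_m$, so it meets $B$. Thus $A(m,t)\cap F(B,t)=\emptyset$.
\end{proof}

There are at most $\oo$ choices of $(W,C)\in\kcal'$ and
$z\in Z\setminus C$. By the claim it suffices to find, for each of them, a
neighbourhood of $z$ in $Z$ of the form $F(B,t)$ or $F^*(B,t)$ which has
finite intersection with $W$. Let $(W,C)$ arise from $U$, $V$ and $q$.

Suppose first that $(W,C)=(U,\widehat U)$. There are $b\in V\setminus\{z\}$
and a rational $t$ with $f(z,b)<t<q$. Choose disjoint open sets $A\ni z$ and
$B\ni b$ with $f<t$ on $A\times B$. Then $F(B,t)$ includes $A\cap Z$. It
misses $U$, because $f(u,b)>q>t$ for all $u\in U$.

Now suppose that $(W,C)=(V,\widehat V)$. There are
$a\in\widehat U\setminus\{z\}$ and a rational $t$ with $f(a,z)<t<q$. Choose
disjoint open sets $B\ni a$ and $A\ni z$ with $f<t$ on $B\times A$. Then
$F^*(B,t)$ includes $A\cap Z$. Its intersection with $V$ is included in
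$\{a\}$, because $f(a,v)\ge q>t$ for all $v\in V\setminus\{a\}$.
\end{proof}

In the next theorem the topology $\sigma$ need not be Hausdorff, nor
comparable with the topology of $X$.

\begin{theorem}[$\MA+\OCA$]\label{tm:structure}
Let $\s(X)=\omega$ and let $f:X^{(2)}\to\reals$ be continuous. Then there
are a second countable topology $\sigma$ on $X$ and a partition
$X=X_0\cup X_1$ such that the restriction of $f$ to each $X_i^{(2)}$ is
$\sigma\times\sigma$-continuous. If $\RR(X)=\omega$, then we can have
$X_0=X$.
\end{theorem}

\begin{proof}
A space of countable spread is ccc, so $\kcal(f)\cup\kcal(-f)$ is tame by
lemma \ref{lm:tame}. Apply theorem \ref{tm:cover} to the countably many
families $\pcal(f,q)$ and $\pcal(-f,q)$. We get countable subfamilies
$\qcal(\pm f,q)$, a countable set $E$ and a partition of $X\setminus E$ into
two pieces. Add $E$ to the first piece.

Let $\sigma$ be generated by the sides of the rectangles $p^+$ for $p$ in
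the families $\qcal(\pm f,q)$, together with the sets
\[
\{e\},\qquad\{y\ne e:f(e,y)\in J\},\qquad\{y\ne e:f(y,e)\in J\}
\]
for $e\in E$ and rational open intervals $J$. The displayed sets make $f$
continuous at every pair with a coordinate in $E$.

Let $(x,y)\in X_i^{(2)}$ with $x,y\notin E$, and let $q<f(x,y)$ be rational.
Then $(x,y)\in p^+$ for some $p\in\qcal(f,q)$. So $f\ge q$ on a
$\sigma\times\sigma$-neighbourhood of $(x,y)$ in $X^{(2)}$. Thus $f$ is
lower semicontinuous at $(x,y)$, and the same argument applies to $-f$.
\end{proof}

\begin{theorem}[$\MA+\OCA$]\label{tm:main}
The following are equivalent for a Hausdorff space $X$.
\begin{enumerate}
\item[(a)] $X$ has no uncountable discrete subspace.
\item[(b)] Every cozero graph on a subspace of $X$ has an uncountable
complete subset or is countably chromatic.
\item[(c)] Every continuous coloring of the unordered pairs of an
uncountable subspace of $X$ with finitely many colors has an uncountable
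homogeneous set.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\to$(b). Since (a) is hereditary, we may assume that the graph $G$ is on
$X$. Write $G=\{f>0\}$ with $f:X^{(2)}\to\reals$ continuous, and apply
theorem \ref{tm:structure}. It is enough to prove the dichotomy on each
$X_i$. There are sets $A_n,B_n\subset X_i$ with
\[
G\cap X_i^{(2)}=X_i^{(2)}\cap\bigcup_{n<\omega}A_n\times B_n.
\]
Each $A_n\cap B_n$ is complete in $G$. If one of them is uncountable we are
done. Otherwise remove their countable union from $X_i$ and apply lemma
\ref{lm:oca} to the rest.

(b)$\to$(c). Each color is a clopen, hence cozero, graph. By (b) there is an
uncountable set which is homogeneous in the first color or omits it. Proceed
by induction on the number of colors.

(c)$\to$(a). Sierpi\'nski's coloring of the pairs of a discrete space of
size $\oo$ is continuous.
\end{proof}

In particular $\OCA(X)$ holds whenever $\s(X)=\omega$ and $X^{(2)}$ is
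perfectly normal. Under $\PFA$ every regular space of countable spread is
hereditarily Lindel\"of \cite{To}, hence perfectly normal. So this includes
the result of \cite{COR} on spaces with $\s(X^2)=\omega$.

Theorem \ref{tm:cover} also settles problem \ref{pr:main} for cometrizable
spaces. Here $X$ is \emph{cometrizable} if it has a coarser separable metric
topology such that every point has a neighbourhood base consisting of
metrically closed sets.

\begin{theorem}[$\OCA$]\label{tm:comet}
If $X$ is cometrizable and $\s(X)=\omega$, then $\OCA(X)$ holds.
\end{theorem}

\begin{proof}
Let $\kcal$ consist of the pairs $(W,C)$ where $W\subset C$, $W$ is open and
$C$ is metrically closed. A point outside $C$ has a metrically closed
neighbourhood missing $C$. So the traces of a countable base of the metric
topology witness that $\kcal$ is tame.

An open graph $G$ is covered by the sets $p^\circ$ with $p\in\kcal^2$ and
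$p^+\subset G$. By theorem \ref{tm:cover}, $X$ is the union of a countable
set and two sets on each of which $G$ is a countable union of rectangles.
Now apply lemma \ref{lm:oca}.
\end{proof}

Next we return to the relation between $\RR$ and $\nw$.

\begin{theorem}[$\MA+\OCA$]\label{tm:nw}
Let $\RR(X)=\RR(Y)=\omega$, and let $f_n:X\times Y\to\reals$ be continuous
for $n<\omega$. If the functions $f_n(\cdot,y)$, for $n<\omega$ and
$y\in Y$, generate the topology of $X$, then $\nw(X)=\omega$.
\end{theorem}

\begin{proof}
The topological sum $Z=X\oplus Y$ has $\RR(Z)=\omega$, and $X\times Y$ is
clopen in $Z^{(2)}$. Extend $f_n$ by zero to $Z^{(2)}$ and let $\sigma_n$ be
given by the last sentence of theorem \ref{tm:structure}. The traces of all
the $\sigma_n$ on $X$ generate a second countable topology in which every
$f_n(\cdot,y)$ is continuous. This topology refines that of $X$, so a
countable base for it is a network for $X$.
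\end{proof}

\section{Open graphs and spaces of large weight}\label{sc:weight}

In this section $N$ denotes an elementary submodel of a large $H(\theta)$
which contains the space and the graph under discussion, has size $\oo$, and
is \emph{$\omega$-covering}. The last condition means that every countable
subset of $N$ is included in a countable element of $N$. The union of an
$\in$-chain of length $\oo$ of countable elementary submodels has these
properties (see \cite{D}).

\begin{theorem}[$\OCA$]\label{tm:aleph1}
An open graph on a hereditarily Lindel\"of space has an uncountable complete
subset or has chromatic number at most $\oo$. Hence under $\PFA$ this holds
for all regular spaces of countable spread.
\end{theorem}

\begin{proof}
Let $G$ be an open graph on $X$ with no uncountable complete subset. Write
$G[x]$ for the open set of neighbours of $x$, and put
$G[P]=\bigcup_{x\in P}G[x]$. We show that every $z\in X$ lies in an
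independent set which belongs to $N$.

Let $\rcal$ be the set of pairs $(U,V)$ of open sets with
$U\times V\subset G$. For each $x$ the set $G[x]$ is covered by the second
coordinates of countably many $(U,V)\in\rcal$ with $x\in U$. If $x\in N$,
these pairs can be found in $N$. Consequently
\[
G[z]\cap N\subset\bigcup\{U:(U,V)\in\rcal\cap N\text{ and }z\in V\}.
\]
Countably many of these sets $U$ cover $G[z]\cap N$. Since $N$ is
$\omega$-covering, there is a countable $\rcal_0\in N$ with
$\rcal_0\subset\rcal$ which contains the corresponding pairs.

The subgraph of $G$ generated by the rectangles from $\rcal_0$ belongs to
$N$, and it is countably chromatic by lemma \ref{lm:oca}. Take a coloring in
$N$ and let $P\in N$ be the color class of $z$. By the choice of $\rcal_0$
the point $z$ has no $G$-neighbour in $P\cap N$. As $X$ is hereditarily
Lindel\"of, $G[P]=G[P_0]$ for some countable $P_0\subset P$. We may take
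$P_0\in N$, and then $P_0\subset N$. Thus $z\in P\setminus G[P]$, and this
set is independent and belongs to $N$.
\end{proof}

The applications to weight rest on the following variant of the last step.

\begin{lemma}\label{lm:reflect}
Let $\vcal$ be a countable family of subsets of $X$. For each element $t$ of
a set $T$ let $D(t)$ be a union of members of $\vcal$, and let
$y(t)\in X\setminus D(t)$. Assume that $X,\vcal,T,D,y\in N$ and that
$X\cap N\subset D(t^*)$ for some $t^*\in T$. Then the graph
\[
H=\{(t,t')\in T^2:y(t')\in D(t)\text{ and }y(t)\in D(t')\}
\]
is a countable union of rectangles and is not countably chromatic.
\end{lemma}

\begin{proof}
Each edge is witnessed by two members of $\vcal$, which gives the first
assertion. If $H$ is countably chromatic, then $t^*$ lies in an independent
set $P\in N$. For $t\in P\cap N$ we have $y(t)\in D(t^*)$, and hence
$y(t^*)\notin D(t)$. Since $\vcal$ is countable, elementarity gives
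\[
D_P:=\bigcup_{t\in P}D(t)=\bigcup_{t\in P\cap N}D(t).
\]
So $y(t^*)\notin D_P$. By elementarity again, $y(t)\notin D_P$ for some
$t\in P\cap N$. This is impossible, because $y(t)\in D(t^*)\subset D_P$.
\end{proof}

\begin{theorem}[$\OCA$]\label{tm:fremlin}
Every perfectly normal compact space $X$ has a continuous, at most
two-to-one map onto a compact space of weight at most $\oo$.
\end{theorem}

\begin{proof}
The space $X$ is first countable and hereditarily Lindel\"of. Let $\pi$ be
the diagonal product of the continuous real functions on $X$ that belong to
$N$. Its range has weight at most $\oo$. Suppose that three distinct points
$x_0,x_1,x_2$ have the same image, and choose open sets $U_i\ni x_i$ with
pairwise disjoint closures.

Each point of $X\cap N$ has a neighbourhood base consisting of cozero sets
from $N$. One of these sets meets at most one $U_i$. Take a countable
subcover of $X\cap N$ by such sets, and include it in a countable family
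$\vcal\in N$ of cozero sets. Every member of $\vcal$ is the cozero set of a
function in $N$, so it contains all or none of the points $x_i$.

Let $T$ be the set of all sequences $t=(x_i^t,U_i^t)_{i<3}$ such that
$U_i^t$ is an open neighbourhood of $x_i^t$ and every member of $\vcal$
contains all or none of the points $x_i^t$. Put $y(t)=x_0^t$ and
\[
D(t)=\bigcup\{V\in\vcal:V\cap U_i^t\ne\emptyset
\text{ for at most one }i\}.
\]
Lemma \ref{lm:reflect} applies with $t^*=(x_i,U_i)_{i<3}$. So its graph $H$
is not countably chromatic.

For $i<3$ join $t$ and $t'$ in $H_i$ if there are $V,V'\in\vcal$ with
\[
x_i^{t'}\in V,\quad V\cap U_i^t=\emptyset,\quad
x_i^t\in V',\quad V'\cap U_i^{t'}=\emptyset.
\]
Any two 2-element subsets of $\{0,1,2\}$ meet, so
$H\subset H_0\cup H_1\cup H_2$. If $S$ is complete in $H_i$, then the points
$x_i^t$ for $t\in S$ are distinct and form a discrete subspace. Hence $S$ is
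countable. By lemma \ref{lm:oca} each $H_i$ is countably chromatic. Then so
is $H$, a contradiction.
\end{proof}

\begin{corollary}[$\OCA$]\label{cor:lc}
A locally connected perfectly normal compact space has weight at most $\oo$.
\end{corollary}

\begin{proof}
Let $\pi$ be as above and let $\bcal$ be a base of its range with
$|\bcal|\le\oo$. For $B\in\bcal$ the components of $\pi^{-1}(B)$ are open,
so there are countably many of them. We show that these components form a
base.

Let $O$ be a neighbourhood of $x$. Choose disjoint open sets $O_0$ and $O_1$
which cover the fibre of $x$, with $x\in O_0\subset O$. Since $\pi$ is
closed, there is $B\in\bcal$ with $x\in\pi^{-1}(B)\subset O_0\cup O_1$. The
component of $x$ in $\pi^{-1}(B)$ lies in $O_0$.
\end{proof}

For the next theorem we use Gruenhage's result \cite{G}: under $\PFA$, a
cometrizable space of countable spread has a countable network or contains a
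copy of an uncountable subspace of the Sorgenfrey line.

\begin{theorem}[$\PFA$]\label{tm:basis}
Let $X$ be a first countable regular space with $|X|>\oo$, for instance one
with $\w(X)>\oo$. Then $X$ has an uncountable subspace which is discrete, or
embeds into $\reals$, or embeds into the Sorgenfrey line.
\end{theorem}

\begin{proof}
We may assume that $\s(X)=\omega$. Then $X$ is hereditarily Lindel\"of, and
hence Tychonoff. We first find an uncountable cometrizable subspace.

Pick $z\in X\setminus N$ and an open neighbourhood base $(U_n)_{n<\omega}$
at $z$ with $\overline{U_{n+1}}\subset U_n$. For each $n$, every point of
$X\cap N$ has a cozero neighbourhood in $N$ which is included in $U_n$ or
misses $U_{n+1}$. Countably many such sets suffice for all points and all
$n$. As $N$ is $\omega$-covering, there is a continuous separable
pseudometric $d\in N$ on $X$ in which all of them are open. So for every
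$x\in X\cap N$ we have:
\begin{equation}\tag{\dag}
\parbox{0.8\textwidth}{for each $n$, some $d$-ball around $x$ is included in
$U_n$ or misses $U_{n+1}$.}
\end{equation}
Taking $n$ with $x\notin U_n$ we see that $d(x,z)>0$. Property (\dag)
survives passing to a subsequence of $(U_n)$. So we may assume that $U_n$
has $d$-diameter at most $2^{-n}$.

Let $T$ be the set of all $t=(y(t),(U_n^t)_{n<\omega})$, where $(U_n^t)$ is
a decreasing open neighbourhood base at $y(t)$ and $U_n^t$ has $d$-diameter
at most $2^{-n}$. Let $D(t)$ be the set of points $x$ with $d(x,y(t))>0$
that satisfy (\dag) for the sequence $(U_n^t)$. For such an $x$ the ball of
radius $d(x,y(t))/2$ around $x$ misses all but finitely many $U_n^t$. Hence
$D(t)$ is $d$-open.

Apply lemma \ref{lm:reflect} with a countable base of $d$ from $N$ and with
$t^*=(z,(U_n))$. By lemma \ref{lm:oca} the graph $H$ has an uncountable
complete set $S$, and we may assume that $|S|=\oo$. The points $y(t)$ for
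$t\in S$ are distinct, and $d$ is a metric on $Y=\{y(t):t\in S\}$. For
$t\in S$ the $d$-closure of $U_{n+1}^t\cap Y$ in $Y$ is included in $U_n^t$,
by (\dag). So $Y$ is cometrizable.

By Gruenhage's theorem we may assume that $Y$ has a countable network.
Declaring its members clopen gives a finer topology $\sigma$ on $Y$, and
there is an embedding $h:(Y,\sigma)\to\reals$. Since $|Y|<2^\omega$, the
separable metric space $(Y,d)$ is 0-dimensional, so there is also an
embedding $g:(Y,d)\to\reals$. By $\OCA$ the map $h\circ g^{-1}$ is monotone
on an uncountable set, and it is continuous there once countably many points
are removed. On the corresponding subset of $Y$ the topologies given by $d$
and $\sigma$ agree. The subspace topology lies between them, so this subset
embeds into $\reals$.
\end{proof}

\section{Examples}\label{sc:example}

The first example shows that two pieces are needed in theorem
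\ref{tm:structure} when $\RR(X)>\omega$.

\begin{theorem}
On the Sorgenfrey line $S$ there is a continuous $f:S^{(2)}\to\{0,1\}$ which
is not $\sigma\times\sigma$-continuous for any second countable topology
$\sigma$.
\end{theorem}

\begin{proof}
Put $f(x,y)=1$ if $x+y\ge0$ and $f(x,y)=0$ otherwise. Both level sets are
open. Let $0<x<x'$. A rectangle containing $(x,-x)$ and $(x',-x')$ also
contains $(x,-x')$, where $f$ vanishes. So the points $(x,-x)$ with $x>0$
cannot be covered by countably many rectangles on whose off-diagonal parts
$f=1$.
\end{proof}

The axiom $\OCA$ is consistent with the existence of a Suslin tree (see
\cite{Fa}). Hence the next example shows that $\MA$ cannot be dropped from
theorem \ref{tm:main}. It also shows that $\oo$ is the best bound that
$\OCA$ alone can give in theorem \ref{tm:aleph1}.

\begin{theorem}
If there is a Suslin line, then there is a first countable, hereditarily
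Lindel\"of regular space of size $\oo$ with a continuous $2$-coloring of
pairs that has no uncountable homogeneous set.
\end{theorem}

\begin{proof}
A Suslin line $L$ is first countable and hereditarily Lindel\"of. It
contains an Aronszajn suborder $\{l_\alpha:\alpha<\oo\}$, no uncountable
part of which is order embeddable into $\reals$. Choose distinct reals
$r_\alpha$ and let
\[
X=\{(l_\alpha,r_\alpha):\alpha<\oo\}\subset L\times\reals.
\]
The product of a hereditarily Lindel\"of space with a second countable space
is hereditarily Lindel\"of, so $X$ is too. Color a pair according to whether
the orders of its two coordinates agree. This coloring is continuous. An
uncountable homogeneous set would give a strictly monotone map from
uncountably many of the $l_\alpha$ into $\reals$.
\end{proof}

Likewise a compact connected Suslin line is locally connected and perfectly
normal and has weight $\oo$. By the proof of corollary \ref{cor:lc} it has
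no at most two-to-one continuous map onto a metric space. So $\OCA$ alone
cannot improve the bound in theorem \ref{tm:fremlin} either.

Under $\PFA$, theorems \ref{tm:main} and \ref{tm:aleph1} reduce problem
\ref{pr:main} to the following question. Every cozero subgraph of a graph as
below would have to be countably chromatic.

\begin{problem}
Assume $\PFA$. Is there an open graph of chromatic number exactly $\oo$,
with no uncountable complete subset, on a hereditarily Lindel\"of regular
space?
\end{problem}

\end{document}
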